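\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\nrd}{nrd}
\newcommand{\Nm}{\mathrm N}
\newcommand{\Or}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GO}{\mathrm{GO}}
\newcommand{\Gad}{\overline G}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\title[Common covers of hyperbolic manifolds]{The smallest common cover of two commensurable hyperbolic manifolds}
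\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For two commensurable closed hyperbolic surfaces, the known bound on the degree of a common cover is exponential in the genera. We prove a bound which is polynomial in the product of the volumes, for quotients of any irreducible symmetric space of non-compact type. For cusped hyperbolic $n$-manifolds we show that the optimal exponent is $(n+2)/4$ if $n$ is even and $(n+5)/8$ if $n$ is odd. Class field towers show that closed manifolds of dimension two and three need a larger exponent.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the size of the smallest common cover of two locally symmetric spaces. Let $X$ be an irreducible symmetric space of non-compact type, for instance the hyperbolic space $\HH^n$. Two finite volume quotients $M_1$ and $M_2$ of $X$ are \emph{commensurable} if they have a common finite Riemannian cover. We write $\cc(M_1,M_2)$ for the least volume of such a cover. The problem is to bound this number in terms of $\vol(M_1)$ and $\vol(M_2)$.

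The analogous problem has been studied for graphs and for abelian varieties. Leighton \cite{Leighton} showed that finite graphs with the same universal cover have a common finite cover, and its size is bounded in \cite[Section 6]{SGW}. For isogenous abelian varieties over a number field, Masser and W\"ustholz \cite{MW} bounded the least degree of an isogeny by a polynomial in the height.

If $M_1$ and $M_2$ cover one orbifold, a fibre product shows that $\cc(M_1,M_2)$ is at most a constant times $\vol(M_1)\vol(M_2)$. By a theorem of Margulis, this settles the non-arithmetic case. An arithmetic commensurability class, however, has infinitely many minimal elements (see \cite{Borel81, BP}), and usually there is no common quotient.

The closest earlier work concerns surfaces. Building on Mochizuki \cite{Mochizuki}, Javanpeykar \cite[Lemmas 4.1 and 5.1]{J} showed that commensurable compact Riemann surfaces of genera $g_1$ and $g_2$ have a common cover whose degree over the first surface is at most $42(2g_2-2)$ in the non-arithmetic case, and at most $10^{48}2^{2g_1+2g_2}(2g_2-2)$ in the arithmetic case. We know of no earlier polynomial bound, even for closed surfaces. Our first result provides one for every $X$.

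\begin{theorem}\label{thm:poly}
There is a constant $c$, depending only on $X$, such that any two commensurable finite volume quotients $M_1$ and $M_2$ of $X$ satisfy
\[ \cc(M_1,M_2)\leq c\,\big(\vol(M_1)\vol(M_2)\big)^{c}. \]
\end{theorem}

Our main result determines the best exponent for \emph{cusped} hyperbolic manifolds, that is, for the non-compact ones of finite volume. For $n\geq 2$, put
\[ \kappa_n=\frac{n+2}{4}\quad\text{if $n$ is even},\qquad \kappa_n=\frac{n+5}{8}\quad\text{if $n$ is odd}. \]

\begin{theorem}\label{thm:cusped}
Let $n\geq2$.
\begin{enumerate}
\item For every $\eps>0$ there is a constant $c(n,\eps)$ such that any two commensurable cusped hyperbolic $n$-manifolds satisfy
\[ \cc(M_1,M_2)\leq c(n,\eps)\big(\vol(M_1)\vol(M_2)\big)^{\kappa_n+\eps}. \]
\item There are a constant $c(n)>0$ and pairs of commensurable cusped hyperbolic $n$-manifolds, with $M_1$ fixed and $\vol(M_2)$ arbitrarily large, such that
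\[ \cc(M_1,M_2)\geq c(n)\big(\vol(M_1)\vol(M_2)\big)^{\kappa_n}. \]
\end{enumerate}
\end{theorem}

Thus, up to $\eps$, the fibre product bound holds for cusped manifolds in dimensions two and three, and in no other dimension. For closed manifolds it fails in these two dimensions as well.

\begin{theorem}\label{thm:closed}
Let $n\in\{2,3\}$. There are a constant $\delta>0$ and pairs of commensurable closed orientable hyperbolic $n$-manifolds, with $\vol(M_1)\vol(M_2)$ arbitrarily large, such that
\[ \cc(M_1,M_2)\geq\big(\vol(M_1)\vol(M_2)\big)^{1+\delta}. \]
\end{theorem}

We do not determine the optimal exponent for closed manifolds.

To prove the upper bounds, we conjugate one of the two groups so that it lies next to the other in every Bruhat--Tits building. A class group obstructs this, and we move the obstruction onto an ideal of small norm. We then compare the cost with the volumes. For Theorem \ref{thm:poly} this uses the work of Prasad \cite{Prasad}, Borel--Prasad \cite{BP} and Belolipetsky \cite{Bel}. For Theorem \ref{thm:cusped} it uses Siegel's mass formula.

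Theorem \ref{thm:closed} comes from Atkin--Lehner involutions over a tower of number fields of bounded root discriminant. Such towers were applied to lattices by Belolipetsky and Lubotzky \cite{BL}. We force many primes to split in the tower by the method of Hajir, Maire and Ramakrishna \cite{HMR}. Playing split primes against a class number in this way is also the mechanism of OpenAI's 2026 counterexample to the unit distance conjecture.

\subsection{Conventions}
A lattice in $\Isom(X)$ may have torsion, and our upper bounds hold for orbifolds. For a discrete subgroup $\Gamma$, we write $\vol(\Gamma)$ for the volume of $\Gamma\backslash X$, which may be infinite. For lattices $\Gamma_1$ and $\Gamma_2$ we put
\[ \cc(\Gamma_1,\Gamma_2)=\min_{g\in\Isom(X)}\vol(\Gamma_1\cap g\Gamma_2g^{-1}). \]
For torsion-free lattices this is $\cc(\Gamma_1\backslash X,\Gamma_2\backslash X)$. Two subgroups are called commensurable if their intersection has finite index in both.

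The letter $c$ denotes a positive constant which depends only on $X$ and may change from line to line. The same holds for the constants implied by $O$, $\ll$ and $\asymp$, except that they may also depend on $\eps$ where it appears.

\section{Non-arithmetic lattices}

In this section we compare the problem for two lattices with the problem for larger ones. This disposes of the non-arithmetic case, by the argument used for curves in \cite{Mochizuki} and \cite[Lemma 4.1]{J}.

\begin{lemma}\label{lem:mono}
Let $\Gamma_1\subset\Delta_1$ and $\Gamma_2\subset\Delta_2$ be lattices. Then
\[ \cc(\Delta_1,\Delta_2)\leq\cc(\Gamma_1,\Gamma_2)\leq[\Delta_1:\Gamma_1]\,[\Delta_2:\Gamma_2]\,\cc(\Delta_1,\Delta_2). \]
In particular, if $\kappa\geq1$, an inequality $\cc(\Delta_1,\Delta_2)\leq C(\vol(\Delta_1)\vol(\Delta_2))^\kappa$ implies the same inequality for $\Gamma_1$ and $\Gamma_2$.
\end{lemma}

\begin{proof}
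For every $g$, the group $\Gamma_1\cap g\Gamma_2g^{-1}$ is a point stabilizer for the action of $\Delta_1\cap g\Delta_2g^{-1}$ on $\Delta_1/\Gamma_1\times g\Delta_2/\Gamma_2$.
\end{proof}

By the theorem of Kazhdan and Margulis \cite{KM}, the covolumes of lattices in $\Isom(X)$ have a positive lower bound $v_X$.

\begin{lemma}\label{lem:nonarith}
Commensurable non-arithmetic lattices $\Gamma_1$ and $\Gamma_2$ satisfy
\[ \cc(\Gamma_1,\Gamma_2)\leq v_X^{-1}\vol(\Gamma_1)\vol(\Gamma_2). \]
\end{lemma}

\begin{proof}
Their common commensurator $\Delta$ is a lattice \cite[Chapter IX]{Margulis}. Apply Lemma \ref{lem:mono} with $\Delta_1=\Delta_2=\Delta$.
\end{proof}

\section{Arithmetic lattices}\label{sec:arith}

We now bound $\cc$ for two principal arithmetic groups. Fix a commensurability class of arithmetic lattices. It is defined by an absolutely almost simple, simply connected group $G$ over a number field $F$. This group is non-compact at exactly one archimedean place, and $X$ is its symmetric space at that place. Let $Z$ be the centre of $G$ and $\Gad=G/Z$. The group $\Gad(F)$ acts on $X$ by isometries.

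Let $F'/F$ be the smallest Galois extension over which $G$ is an inner form. Its degree is at most six. We put $\DD=2\,|\mathrm{disc}(F')|$. Minkowski's discriminant bound gives $2^{[F:\QQ]}\leq\DD^{O(1)}$.

For a finite place $v$ of $F$, let $q_v$ be the order of the residue field. A family $P=(P_v)$ of parahoric subgroups $P_v\subset G(F_v)$ is \emph{coherent} if $\prod_vP_v$ is open in the group of finite adelic points. We then let $\Lambda_P$ be the image of $G(F)\cap\prod_vP_v$ in $\Isom(X)$. Let $T(P)$ be the finite set of places at which $P_v$ is not hyperspecial, and put $Q(P)=\prod_{v\in T(P)}q_v$.

The next lemma collects known volume estimates.

\begin{lemma}\label{lem:BP}
Let $\Gamma$ be a maximal lattice of the identity component $\Isom(X)^\circ$ which lies in the given class. There is a coherent family $P$ such that $\Lambda_P\subset\Gamma$ and
\[ \max\{\DD,\ Q(P),\ \vol(\Lambda_P)\}\leq c\,\vol(\Gamma)^c. \]
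\end{lemma}

\begin{proof}
By \cite[Proposition 1.4]{BP}, the group $\Gamma$ is the normalizer of some $\Lambda_P$. The bound for $\DD$ is proved in \cite[Section 3]{Bel}, and for type $A_1$ in \cite[Section 3]{BGLS}. It rests on Odlyzko's discriminant bounds.

The other two bounds follow from this one. By Prasad's formula \cite[Theorem 3.7]{Prasad}, the number $\vol(\Lambda_P)$ is the product of a factor between $\DD^{-c}$ and $\DD^c$ and of local factors $e_v$ for $v\in T(P)$. These satisfy $1\leq e_v\leq q_v^c$, and $e_v\geq q_v/2$ if $v$ is unramified in $F'$ \cite[Proposition 2.10]{Prasad}. Moreover, $[\Gamma:\Lambda_P]\leq c^{\#T(P)}\DD^c$ by \cite[Sections 2 and 5]{BP}.

There are $O([F:\QQ])$ places with $q_v$ below a given constant, so that $c^{\#T(P)}\leq\DD^{O(1)}Q(P)^{1/2}$. The product of the $q_v$ over the places ramified in $F'$ is at most $\DD$. Hence
\[ Q(P)^{1/2}\leq\DD^{O(1)}\vol(\Gamma),\qquad\vol(\Lambda_P)\leq(\DD\,Q(P))^{O(1)}.\qedhere \]
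\end{proof}

We need small representatives of narrow ideal classes, with a constant which is only exponential in the degree.

\begin{lemma}\label{lem:positive}
Let $K$ be a number field of degree $d$ and let $\mathfrak b$ be a non-zero ideal of $K$. There is a non-zero $\alpha\in\mathfrak b$, positive at every real place, such that
\[ |\Nm\alpha|\leq c^d\,|\mathrm{disc}(K)|\,\Nm\mathfrak b. \]
\end{lemma}

\begin{proof}
If $K$ has no real place, this follows from Minkowski's theorem. Otherwise the Hamilton quaternion algebra $B$ over $K$ is a division algebra. A maximal order of $B$ containing the standard basis has covolume at most $c^d\,\mathrm{disc}(K)^2$ in $B\otimes_\QQ\RR$. The reduced norm is surjective at each finite place, so this order has a left ideal $I$ of reduced norm $\mathfrak b$. The covolume of $I$ is at most $c^d\,\mathrm{disc}(K)^2(\Nm\mathfrak b)^2$.

Minkowski's theorem gives a non-zero $z\in I$ such that all conjugates of its four coordinates are at most $\rho$ in absolute value, where $\rho^{4d}=c^d\,\mathrm{disc}(K)^2(\Nm\mathfrak b)^2$. Take $\alpha=\nrd(z)$. It is a non-zero sum of four squares, and $|\Nm\alpha|\leq(4\rho^2)^d$.
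\end{proof}

\begin{lemma}\label{lem:connect}
Any two coherent families $P$ and $P'$ satisfy
\[ \cc(\Lambda_P,\Lambda_{P'})\leq\vol(\Lambda_P)\,\big(\DD\,Q(P)\,Q(P')\big)^c. \]
\end{lemma}

\begin{proof}
Let $e$ be the exponent of $Z$, and let $\pi=\mathrm{Hom}(\mu_e,Z)$, taken over an algebraic closure $\overline F$. This is the quotient of the coweight lattice by the coroot lattice, and the Galois group acts on it through $\mathrm{Gal}(F'/F)$. Let $\partial$ denote the connecting homomorphism from points of $\Gad$ to $H^1(\cdot,Z)$. Put $T=T(P)\cup T(P')$.

We first describe the local obstruction. Let $v\notin T$, and choose an extension $\overline v$ of the normalized valuation $v$ to $\overline F$. The group $G$ is unramified at $v$. Restriction to the maximal unramified extension, followed by the valuation, gives a homomorphism
\[ \xi_v\colon H^1(F_v,Z)\to H^1(F_v^{\mathrm{nr}},Z)=\pi\otimes(F_v^{\mathrm{nr}})^\times\to\pi. \]
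Its image is fixed by the decomposition group of $\overline v$.

If $h\in\Gad(F_v)$ satisfies $\xi_v(\partial h)=0$, then $hP_vh^{-1}$ is conjugate to $P_v$ under $G(F_v)$. Indeed, the Cartan decomposition writes $h=h_1\nu(\varpi)h_2$, where $h_1$ and $h_2$ normalize $P_v$, $\varpi$ is a uniformizer and $\nu$ is a cocharacter of $\Gad$ over $F_v$. Here $\xi_v(\partial h)$ is the class of $\nu$ in $\pi$. If this class vanishes, then $\nu$ lifts to $G$.

The group $\Gad(F_v)$ acts transitively on hyperspecial subgroups \cite[2.5]{Tits}. For $v\notin T$, choose $g_v\in\Gad(F_v)$ with $g_vP'_vg_v^{-1}=P_v$, taking $g_v=1$ for almost all $v$. Put $x_v=\xi_v(\partial g_v)$.

Next we construct a global element which has these invariants outside a small set of places. For a non-zero $x\in\pi$, let $F_x\subset F'$ be the fixed field of its stabilizer. If $x_v=x$, then $\overline v$ induces a prime of $F_x$ of local degree one over $v$. Let $\mathfrak b_x$ be the product of these primes. Lemma \ref{lem:positive} gives $\alpha_x\in F_x$, positive at all real places, with
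\[ (\alpha_x)=\mathfrak a_x\mathfrak b_x,\qquad \mathfrak a_x\text{ integral},\qquad\Nm\mathfrak a_x\leq\DD^{O(1)}. \]
View $\alpha_x$ as a class in $H^1(F_x,\mu_e)$, and put
\[ z=\sum_{x\neq0}\mathrm{cor}_{F_x/F}\big(x_*\alpha_x\big)\in H^1(F,Z). \]
For $v\notin T$ we have $\xi_v(z)=\sum_x\sum_\sigma\overline v(\sigma\alpha_x)\,\sigma x$, where $\sigma$ runs over the $F$-embeddings of $F_x$ in $\overline F$. Let $A$ be the set of places of $F$ below a prime factor of some $\mathfrak a_x$. Then
\[ \xi_v(z)=x_v\quad\text{for }v\notin T\cup A,\qquad\prod_{v\in A}q_v\leq\DD^{O(1)}. \]
Each $\alpha_x$ is an $e$-th power at every archimedean place, so $z$ is trivial at these places. By the Hasse principle for simply connected groups \cite[Theorem 6.6]{PR}, the image of $z$ in $H^1(F,G)$ is trivial. Therefore $z=\partial g$ for some $g\in\Gad(F)$.

For $v\notin T\cup A$, the groups $gP'_vg^{-1}$ and $P_v$ are now conjugate under $G(F_v)$. At every place, $G(F_v)$ acts transitively on Iwahori subgroups. By strong approximation \cite[Theorem 7.12]{PR}, we may therefore multiply $g$ on the left by an element of $G(F)$ so that $gP'_vg^{-1}$ and $P_v$ are equal for $v\notin T\cup A$, and contain a common Iwahori subgroup for $v\in T\cup A$. An Iwahori subgroup has index at most $q_v^c$ in $P_v$. Thus
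\[ [\Lambda_P:\Lambda_P\cap g\Lambda_{P'}g^{-1}]\leq\prod_{v\in T\cup A}q_v^c.\qedhere \]
\end{proof}

\section{Quadratic lattices}\label{sec:quadratic}

To find the exact exponent we need sharp forms of the preceding estimates. We obtain them from quadratic forms. In this section and the next, $X=\HH^n$ and $N=n+1\geq3$.

Let $(V,b)$ be an isotropic quadratic space over $\QQ$ of signature $(n,1)$. For a $\ZZ$-lattice $L$ in $V$, let $\Gamma_L$ be the image of $\Or(L)$ in $\Isom(\HH^n)$. Up to conjugacy, every non-cocompact arithmetic lattice in $\Isom(\HH^n)$ is commensurable with such a group; see \cite[Sections 1 and 2]{LM}. The commensurator of $\Gamma_L$ is $\GO(V)/\QQ^\times$, where $\GO(V)$ is the group of similitudes \cite{Borel66}. Because of the signature, all multipliers of similitudes are positive.

We write $\Or'$ for the kernel of the spinor norm on $\SO$. Strong approximation \cite[104:4]{OMeara} says that $\Or'(V)$ is dense in the restricted product of the groups $\Or'(V_p)$ over all primes $p$.

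Let $L^\#$ denote the dual lattice. We call $L_p$ \emph{elementary} if $pL_p^\#\subset L_p\subset L_p^\#$, and we call $L$ elementary if all $L_p$ are. We then put
\[ a_p(L)=\dim_{\FF_p}L_p^\#/L_p,\qquad w(L)=\prod_{p\text{ odd}}p^{\,a_p(L)(N-a_p(L))/2}. \]
Let $\Omega(L)$ be the set of odd primes with $0<a_p(L)<N$. Their product is at most $w(L)$.

For odd $p$, we have $L_p=J_0\perp J_1\langle p\rangle$, where $J_0$ and $J_1$ are unimodular, $J_1$ has rank $a_p(L)$, and $\langle p\rangle$ indicates that the form is multiplied by $p$. The lattices $J_i$ are determined up to isometry by their reductions modulo $p$. By Springer's theorem, the Witt classes of these reductions depend only on $V_p$. We call them the residue classes of $V_p$.

As one of the $J_i$ has rank at least two, every unit of $\ZZ_p$ is a spinor norm from $\SO(L_p)$ \cite[92:5]{OMeara}. At the prime $2$ we use only that there are finitely many isometry classes of elementary $\ZZ_2$-lattices of rank $N$.

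Finally, we recall a standard count. Consider a non-degenerate quadratic space over $\FF_p$ of dimension $2k+u\leq N$ and Witt index at least $k$. Then
\begin{equation}\label{eq:count}
\#\{\text{totally isotropic subspaces of dimension }k\}\asymp p^{\,ku+k(k-1)/2}.
\end{equation}
No constant in this section depends on $V$.

\begin{lemma}\label{lem:mass}
If $L$ is elementary, then
\[ c^{-1-\#\Omega(L)}\,w(L)\leq\vol(\Gamma_L)\leq c^{1+\#\Omega(L)}\,w(L). \]
In particular, $w(L)^{1-\eps}\ll\vol(\Gamma_L)\ll w(L)^{1+\eps}$.
\end{lemma}

\begin{proof}
Siegel's formula, in the form of \cite[Theorem 2.1]{GHS}, gives
\[ \vol(\Gamma_L)\asymp g(L)^{-1}\,|\det L|^{(N+1)/2}\prod_p\alpha_p(L)^{-1}. \]
Here $g(L)$ is the number of proper spinor genera in the genus of $L$, and $\alpha_p(L)$ is the local density. All units at odd primes are spinor norms, so $g(L)\leq[\ZZ_2^\times:\ZZ_2^{\times2}]=4$. The prime $2$ contributes one of finitely many factors.

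Let $p$ be odd and $a=a_p(L)$. By \cite[Theorem 5.6.3]{Kitaoka}, we have $\alpha_p(L)=p^{a(a+1)/2}\beta_p$, where $\beta_p\asymp1$ in all cases and $\beta_p=1+O(p^{-2})$ if $a\in\{0,N\}$. Since $p^a$ exactly divides $\det L$, the prime $p$ contributes $p^{a(N-a)/2}\beta_p^{-1}$.
\end{proof}

Every lattice in the class is close to a subgroup of one of these groups.

\begin{lemma}\label{lem:reduce}
Let $\Gamma$ be a lattice in the commensurability class defined by $V$. There are an elementary $L$ and a subgroup $\Gamma^0\subset\Gamma\cap\Gamma_L$ such that $\vol(\Gamma^0)\ll\vol(\Gamma)^{1+\eps}$.
\end{lemma}

\begin{proof}
Let $\Gamma^0$ be the kernel of the multiplier $\Gamma\to\QQ_{>0}/\QQ^{\times2}$. It has finite index in $\Gamma$. Its preimage in $\Or(V)$ is an arithmetic group, and so preserves an integral lattice. Let $L$ be maximal among the integral lattices that it preserves. Following Watson, we note that $L+(pL^\#\cap p^{-1}L)$ is again integral and invariant. It is larger than $L$ if $L^\#/L$ has an element of order $p^2$. Hence $L$ is elementary.

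Let $T$ be the finite set of odd primes at which some multiplier of $\Gamma$ has odd valuation. Then $[\Gamma:\Gamma^0]\leq2^{1+\#T}$. For $p\in T\setminus\Omega(L)$, choose a similitude $\gamma$ which represents an element of $\Gamma$ and whose multiplier has odd valuation at $p$. Put $K_p=\gamma L_p$. This lattice is preserved by the normal subgroup $\Gamma^0$, and it is not a scalar multiple of $L_p$.

We claim that the orbit of $K_p$ under $\Or'(L_p)$ has at least $p$ elements. Every pro-$p$ subgroup of $\Or(L_p)$ lies in $\Or'(L_p)$. If the claim were false, all these subgroups would fix $K_p$. A suitable scalar multiple of $K_p$ lies in $L_p$ and has proper non-zero image in $L_p/pL_p$. This quotient is a non-degenerate quadratic space, after dividing the form by $p$ if necessary. The image would be invariant under all unipotent elements of its orthogonal group. These generate an irreducible group, which proves the claim.

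By strong approximation, the claim gives $[\Gamma_L:\Gamma^0]\geq\prod_{p\in T\setminus\Omega(L)}p$. Lemma \ref{lem:mass} then shows that $\vol(\Gamma^0)\gg\prod_{p\in T}p^{1/2}$. Therefore $[\Gamma:\Gamma^0]\ll\vol(\Gamma^0)^\eps$ for every $\eps>0$, and the lemma follows.
\end{proof}

Let $L$ and $L'$ be elementary lattices in $V$, and let $p$ be odd. The integers $a_p(L)$ and $a_p(L')$ both have the parity of the valuation of $\det V$. We define non-negative integers by
\[ s_p=\min\{a_p(L),a_p(L')\},\qquad t_p=N-\max\{a_p(L),a_p(L')\},\qquad s_p+2k_p+t_p=N. \]
A direct computation gives
\begin{equation}\label{eq:ww}
w(L)w(L')=\prod_{p\text{ odd}}p^{\,s_pt_p+k_p(s_p+t_p)}.
\end{equation}

\begin{lemma}\label{lem:position}
There is an element $g\in\SO(V)$ such that
\[ [\Or(L):\Or(L)\cap\Or(gL')]\leq c^{1+\#\{p\,:\,k_p>0\}}\;w(L')\prod_{p\text{ odd}}p^{\,(k_p(k_p-1)-s_pt_p)/2}. \]
\end{lemma}

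\begin{proof}
For each odd $p$, we first find a lattice $L_p^*\cong L'_p$ in $V_p$ with a small orbit under $\Or(L_p)$. We drop the index $p$ from $s$, $t$ and $k$. Let $\mathsf H$ be the unimodular hyperbolic plane over $\ZZ_p$. It contains $\mathsf H\langle p\rangle$ with index $p$.

Suppose that $a_p(L)\leq a_p(L')$. Comparing residue classes, we find a lattice $J$ with
\[ L_p\cong J\perp\mathsf H^k,\qquad L'_p\cong J\perp\mathsf H\langle p\rangle^k. \]
This gives a copy $L_p^*\subset L_p$ of $L'_p$. It is the preimage of the orthogonal complement of a totally isotropic $k$-dimensional subspace of $L_p/pL_p^\#$, a space of dimension $2k+t$. By \eqref{eq:count}, its orbit has $O(p^{kt+k(k-1)/2})$ elements.

If $a_p(L)>a_p(L')$, we find in the same way a copy $L_p^*\supset L_p$ of $L'_p$. Here $L_p^*/L_p$ is a totally isotropic $k$-dimensional subspace of $L_p^\#/L_p$, a space of dimension $2k+s$. The orbit has $O(p^{ks+k(k-1)/2})$ elements. In both cases the exponent equals
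\[ \frac{a_p(L')(N-a_p(L'))}{2}+\frac{k(k-1)-st}{2}. \]
If $k=0$, this exponent is zero and $L_p^*=L_p$.

We now realize these lattices globally. For odd $p$, the group $\Or(L'_p)$ contains a reflection, so $L_p^*=g_pL'_p$ with $g_p\in\SO(V_p)$. We take $g_p=1$ for almost all $p$. Let $\nu$ be the product of the odd primes at which the spinor norm of $g_p$ has odd valuation. After multiplying each $g_p$ by an element of $\SO(L'_p)$, we may assume that its spinor norm is $\nu$. Since $V$ is isotropic, there is an element $g_0\in\SO(V)$ of spinor norm $\nu$. Thus $L_p^*$ lies in the $\Or'(V_p)$-orbit of $g_0L'_p$ for all odd $p$.

There are finitely many isometry classes of $L_2$. For each of them, the elementary lattices in $V_2$ form finitely many $\Or'(V_2)$-orbits. So the $\Or'(V_2)$-orbit of $g_0L'_2$ contains a lattice $L_2^*$ whose $\Or(L_2)$-orbit has $O(1)$ elements.

By strong approximation, there is a $g\in\Or'(V)g_0$ with $gL'_p=L_p^*$ for all $p$. The $\Or(L)$-orbit of $gL'$ embeds in the product of the local orbits, which proves the lemma.
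\end{proof}

\section{The exponent for cusped manifolds}

We keep the notation of Section \ref{sec:quadratic} and prove both halves of Theorem \ref{thm:cusped} for the groups $\Gamma_L$. When $N$ is even, the bound of Lemma \ref{lem:position} is too weak at the primes with $s_p=t_p=0$. We remove most of these primes with a similitude. The others are paid for by the primes dividing the discriminant of $V$.

\begin{prop}\label{prop:upper}
If $L$ and $L'$ are elementary lattices in $V$, then
\[ \cc(\Gamma_L,\Gamma_{L'})\ll\big(\vol(\Gamma_L)\vol(\Gamma_{L'})\big)^{\kappa_n+\eps}. \]
\end{prop}

\begin{proof}
Put $\lambda=\kappa_n-1\geq0$. For odd $p$, again dropping the index from $s$, $t$ and $k$, define
\begin{align*}
\eta_p&=\lambda\big(st+k(s+t)\big)-\frac{k(k-1)-st}{2}\\
&=\Big(\lambda+\frac12\Big)st+k\Big(\lambda(s+t)-\frac{k-1}{2}\Big).
\end{align*}
By \eqref{eq:ww} and Lemma \ref{lem:position},
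\[ \cc(\Gamma_L,\Gamma_{L'})\leq c^{1+\#\{p\,:\,k_p>0\}}\,\vol(\Gamma_L)\,w(L')\,\big(w(L)w(L')\big)^\lambda\prod_{p\text{ odd}}p^{-\eta_p}. \]
In view of Lemma \ref{lem:mass}, it suffices to arrange that
\begin{equation}\label{eq:goal}
\prod_{p\text{ odd}}p^{\eta_p}\gg1\qquad\text{and}\qquad\prod_{k_p>0}p\ll\big(w(L)w(L')\big)^2.
\end{equation}
Note that a prime with $k>0$ and $s+t>0$ lies in $\Omega(L)\cup\Omega(L')$.

Suppose first that $n$ is even, so that $\lambda=(n-2)/4$. As $N$ is odd, we have $s+t\geq1$ and $k\leq n/2$. Hence $\lambda(s+t)\geq(k-1)/2$ and $\eta_p\geq0$. This gives \eqref{eq:goal}.

Now suppose that $N=2h$ is even, so that $\lambda=(h-2)/4$. If $s+t>0$, then $s+t\geq2$ and $k\leq h-1$, so again $\lambda(s+t)\geq(k-1)/2$. Therefore
\begin{equation}\label{eq:eta}
\eta_p\geq\frac h4\,st\quad\text{if }s+t>0,\qquad\eta_p=-\frac{h(h-1)}2\quad\text{if }s=t=0.
\end{equation}

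Let $\Delta=(-1)^h\det V$, let $E=\QQ(\sqrt\Delta)$, and let $D$ be the absolute value of the discriminant of $E$. An odd prime $p$ divides $D$ if and only if $a_p(L)$ is odd. In particular, $D\leq8w(L)$.

Let $\mu$ be a positive squarefree integer which is a norm from $E$. Multiplying the form by $\mu$ preserves its determinant and signature, and multiplies its Hasse invariants by the Hilbert symbols $(\mu,\Delta)_p=1$. By the Hasse--Minkowski theorem, $V$ has a similitude $\gamma$ with multiplier $\mu$. The lattice
\[ L''=\gamma\big(L'^\#\cap\mu^{-1}L'\big) \]
equals $\gamma L'^\#_p$ at the primes $p\mid\mu$, and $\gamma L'_p$ at all other primes. It is therefore elementary, and $\Or(L'')=\gamma\,\Or(L')\gamma^{-1}$. We have $a_p(L'')=N-a_p(L')$ if $p\mid\mu$, and $a_p(L'')=a_p(L')$ otherwise. We may thus replace $L'$ by $L''$.

To choose $\mu$, let $m$ be the product of the odd primes $p$ of the following two kinds:
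\begin{itemize}
\item those with $\{a_p(L),a_p(L')\}=\{0,N\}$;
\item those dividing $D$ for which $h$ lies strictly between $a_p(L)$ and $a_p(L')$.
\end{itemize}
At a prime of the first kind, both residue classes of $V_p$ vanish. So $V_p$ is hyperbolic and $\Delta$ is a square in $\QQ_p$. Hence $m$ is the norm of an ideal of $E$.

By the reduction theory of binary quadratic forms, every narrow ideal class of $E$ contains an integral ideal of norm at most $\sqrt D$. So there is a positive integer $A\leq\sqrt D$ such that $mA$ is the norm of an element of $E$. (If $E=\QQ$, take $A=1$.) Let $\mu$ be the squarefree part of $mA$, and replace $L'$ by $L''$.

After this replacement, $s_p=t_p=0$ can occur only if $p\mid A$. Since $A\leq\sqrt D\ll w(L)$, the second part of \eqref{eq:goal} follows.

If $p$ is odd and divides $D$, then $s_p$ and $t_p$ are odd. If moreover $p\nmid A$, then $a_p(L)$ and $a_p(L')$ are both at most $h$ or both at least $h$. In that case $\max\{s_p,t_p\}\geq h$, and \eqref{eq:eta} gives $\eta_p\geq h^2/4$. Summing over odd primes, we obtain
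\begin{align*}
\sum_p\eta_p\log p&\geq\frac{h^2}{4}\sum_{p\mid D,\ p\nmid A}\log p-\frac{h^2}{2}\sum_{p\mid A,\ p\nmid D}\log p\\
&\geq\frac{h^2}{4}\log\frac D8-\frac{h^2}{2}\log A\ \geq\ -\frac{h^2}{4}\log8.
\end{align*}
This is the first part of \eqref{eq:goal}.
\end{proof}

\begin{prop}\label{prop:lower}
Let $L=\ZZ^N$ with the diagonal form $\langle-1,1,\dots,1,2\rangle$. There are sublattices $L'\subset L$, with $\vol(\Gamma_{L'})$ arbitrarily large, such that
\[ \cc(\Gamma_L,\Gamma_{L'})\gg\vol(\Gamma_{L'})^{\kappa_n}. \]
\end{prop}

\begin{proof}
Let $V=L\otimes\QQ$ and let $p$ be an odd prime. If $N$ is even, we require that $(-1)^{N/2}\det L=\pm2$ is not a square modulo $p$. This leaves infinitely many primes. Let $k$ be the Witt index of $L/pL$ and put $t=N-2k$. Then $t=1$ if $n$ is even and $t=2$ if $n$ is odd. In both cases
\begin{equation}\label{eq:kappa}
kt+\frac{k(k-1)}2=\kappa_n\,kt.
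\end{equation}
Let $L'\subset L$ be the preimage of the orthogonal complement of a maximal totally isotropic subspace of $L/pL$. It is elementary, with $a_p(L')=2k$ and $w(L')=p^{kt}$. By Lemma \ref{lem:mass}, we have $\vol(\Gamma_{L'})\asymp p^{kt}$.

Suppose that $\Gamma_L\cap g\Gamma_{L'}g^{-1}$ is a lattice. Then $g$ lies in the commensurator and is represented by a similitude. Exactly one residue class of $V_p$ is non-zero, so the multiplier has even valuation at $p$. We scale $g$ so that its multiplier is a unit at $p$. Then $K=gL'_p$ is elementary, and $K/pK^\#$ has dimension $t$.

Let $U$ be the image of $L_p\cap pK^\#$ in $L/pL$. It is totally isotropic, because $pK^\#\subset K$. As $L_p$ is self-dual,
\[ p\big((L_p\cap pK^\#)+pL_p\big)^\#=(pL_p+K)\cap L_p=pL_p+(L_p\cap K). \]
So $U^\perp$ is the image of $L_p\cap K$. It follows that $U^\perp/U$ is a subquotient of $K/pK^\#$. Hence $N-2\dim U\leq t$, and $U$ has dimension $k$.

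The group $\Or(L)\cap\Or(gL')$ preserves $U$. By strong approximation, the image of $\Or(L)$ has index at most four in $\Or(L/pL)$. By Witt's theorem, the latter group is transitive on maximal totally isotropic subspaces. So \eqref{eq:count} and \eqref{eq:kappa} give
\[ [\Gamma_L:\Gamma_L\cap g\Gamma_{L'}g^{-1}]\gg p^{\,kt+k(k-1)/2}\asymp\vol(\Gamma_{L'})^{\kappa_n}.\qedhere \]
\end{proof}

\section{Class field towers}

In this section $X=\HH^n$ with $n\in\{2,3\}$. Imposing a level at a prime of norm $q$ multiplies the covolume of a quaternionic unit group by $q+1$. Adjoining an Atkin--Lehner involution then halves the covolume, but it does not make a common cover with the original group any smaller. We need fields in which these factors of two outweigh the discriminant.

\begin{lemma}\label{lem:tower}
Let $C>1$. There are constants $u$ and $q_0$ such that, for arbitrarily large $d$, some number field $K$ of degree at most $2d$ has the following properties.
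\begin{enumerate}
\item If $n=2$, then $K$ is totally real of odd degree. If $n=3$, then $K$ has one complex place and an even number of real places.
\item The field $K$ has at least $ud$ primes of norm at most $q_0$.
\item $2^{ud}\geq C^d\,|\mathrm{disc}(K)|^{5/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be the product of the first $r$ primes congruent to $1$ modulo $3$, so that $\log R=O(r\log r)$. Let $\mathcal G$ be the Galois group of the maximal pro-$3$ extension of $\QQ$ unramified outside $R$. It has a minimal presentation with $r$ generators and at most $r$ relations \cite[Chapter 11]{Koch}. Put $u=\lfloor r^2/4\rfloor-r$, and take $r$ so large that $2^u\geq C(4R^3)^{5/2}$.

We cut the tower as in \cite{HMR}. By Chebotarev's theorem, there are $u$ primes not dividing $R$ whose Frobenius elements lie in the Frattini subgroup of $\mathcal G$. Killing these elements gives a group with $r$ minimal generators and at most $r^2/4$ relations. It is infinite by the Golod--Shafarevich theorem \cite[Chapter 7]{Koch}. We obtain Galois fields $F$ of arbitrarily large odd degree $d$ in which our $u$ primes split completely. They are totally real and tamely ramified, so $\mathrm{disc}(F)\leq R^d$.

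If $n=2$, take $K=F$. If $n=3$, Minkowski's theorem gives a non-zero integer $\beta\in F$ with absolute value at most $\mathrm{disc}(F)^{1/2}$ at one real place and less than $1$ at all the others. Then $1-\beta^2$ is negative at exactly one real place, and its norm is at most $\mathrm{disc}(F)$ in absolute value. Take $K=F(\sqrt{1-\beta^2})$.

In both cases $|\mathrm{disc}(K)|\leq(4R^3)^d$. For $q_0$ we take the square of the largest of the $u$ primes.
\end{proof}

\begin{prop}\label{prop:tower}
There is a constant $C'$ such that, for arbitrarily large $d$, there are commensurable closed orientable hyperbolic $n$-manifolds with
\[ \vol(M_1)\vol(M_2)\leq C'^{\,d},\qquad\cc(M_1,M_2)\geq2^d\vol(M_1)\vol(M_2). \]
\end{prop}

\begin{proof}
Take $K$ as in Lemma \ref{lem:tower}, with $d$ large. The constant $C$ will be chosen at the end, and the constants $c$ below do not depend on it. Put $D=|\mathrm{disc}(K)|$. The narrow class number $h^+$ of $K$ satisfies $h^+\leq c^dD$, because at most $\zeta_K(2)D$ integral ideals have norm at most $\sqrt D$.

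By (1), there is a quaternion division algebra $B$ over $K$ which is split at every finite place and at exactly one archimedean place. This place is real if $n=2$ and complex if $n=3$. Let $\OO$ be a maximal order, and let $\Gamma_1\subset\Isom(\HH^n)$ be the image of its group of elements of reduced norm one. It is a cocompact lattice, and the volume formula \cite[Section 7]{Borel81} gives $\vol(\Gamma_1)\leq c^dD^{3/2}$.

Let $S$ be a set of $ud$ primes of norm at most $q_0$, and put $\Psi=\prod_{\mathfrak p\in S}(\Nm\mathfrak p+1)$. Let $\EE\subset\OO$ be an Eichler order of level $\prod_{\mathfrak p\in S}\mathfrak p$. Let $\Gamma_2$ be the image of the normalizer of $\EE$ in $B^\times$. It is a lattice commensurable with $\Gamma_1$.

We first bound its covolume. For $\mathfrak p\in S$, the order $\EE$ has a locally principal two-sided ideal $\mathfrak P$ of reduced norm $\mathfrak p$. At least $2^{ud}/h^+$ subsets $S'\subset S$ have the property that $\mathfrak b^2\prod_{\mathfrak p\in S'}\mathfrak p$ is narrowly principal for some fractional ideal $\mathfrak b$. For such a subset, the ideal $\mathfrak b\prod_{\mathfrak p\in S'}\mathfrak P$ is principal by Eichler's theorem \cite[Section 28.5]{Voight}. A generator normalizes $\EE$, and its reduced norm has odd valuation exactly at the primes of $S'$. These generators lie in distinct cosets of the image of the norm one group of $\EE$, which has index $\Psi$ in $\Gamma_1$. Hence
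\begin{equation}\label{eq:AL}
\vol(\Gamma_2)\leq2^{-ud}\,h^+\,\Psi\vol(\Gamma_1)\leq2^{-ud}\,c^dD^{5/2}\,\Psi.
\end{equation}

Next we bound $\cc(\Gamma_1,\Gamma_2)$ from below. An element $g$ of the commensurator acts on $B$ by a ring automorphism. So $g\Gamma_2g^{-1}$ normalizes an Eichler order of squarefree level, and the primes of this level have the same norms as those of $S$. At each such prime $\mathfrak p$, it preserves an edge of the Bruhat--Tits tree. The norm one group of $\OO_{\mathfrak p}$ fixes a vertex and is transitive on its neighbours, so each of its orbits on edges has at least $\Nm\mathfrak p+1$ elements. Strong approximation now gives $[\Gamma_1:\Gamma_1\cap g\Gamma_2g^{-1}]\geq\Psi$. Thus
\begin{equation}\label{eq:edge}
\cc(\Gamma_1,\Gamma_2)\geq\Psi\vol(\Gamma_1).
\end{equation}

It remains to remove the torsion. The groups $\Gamma_1$ and $\Gamma_2$ act faithfully by conjugation on $\OO$ and $\EE$, respectively. By Minkowski's lemma, the kernels of these actions modulo $3$ are torsion-free. The actions are linear over the integers of $K$, so the kernels have index at most $3^{32d}$. Their orientation-preserving subgroups define closed orientable manifolds $M_i$ with $\vol(M_i)\leq c^d\vol(\Gamma_i)$.

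By Lemma \ref{lem:mono}, \eqref{eq:AL}, \eqref{eq:edge} and property (3),
\[ \frac{\cc(M_1,M_2)}{\vol(M_1)\vol(M_2)}\geq\frac{\Psi}{c^d\vol(\Gamma_2)}\geq\frac{2^{ud}}{c^dD^{5/2}}\geq\Big(\frac Cc\Big)^d. \]
We choose $C\geq2c$. This fixes $u$ and $q_0$. Since $D\leq2^{ud}$ and $\Psi\leq(q_0+1)^{ud}$, the two volumes are at most exponential in $d$.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Write $M_i=\Gamma_i\backslash X$ with $\Gamma_1$ and $\Gamma_2$ commensurable. By Lemma \ref{lem:nonarith}, we may assume that they are arithmetic. Intersecting them with $\Isom(X)^\circ$ changes their covolumes by a bounded factor and does not decrease $\cc$. By Lemma \ref{lem:mono}, we may then enlarge them to maximal lattices of $\Isom(X)^\circ$.

Let $\Lambda_P\subset\Gamma_1$ and $\Lambda_{P'}\subset\Gamma_2$ be as in Lemma \ref{lem:BP}. Lemmas \ref{lem:mono} and \ref{lem:connect} give
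\[ \cc(\Gamma_1,\Gamma_2)\leq\cc(\Lambda_P,\Lambda_{P'})\leq\vol(\Lambda_P)\big(\DD\,Q(P)\,Q(P')\big)^c. \]
By Lemma \ref{lem:BP}, each factor on the right is polynomially bounded in $\vol(\Gamma_1)$ or in $\vol(\Gamma_2)$. As both covolumes are at least $v_X$, the theorem follows.
\end{proof}

\begin{remark}
The element $g$ in the proof of Lemma \ref{lem:connect} acts on $X$ through $\Isom(X)^\circ$, because $\partial g$ is trivial at the archimedean places. For $X=\HH^2$, the theorem therefore also holds for holomorphic covers. In other words, if two complex hyperbolic curves have a common finite \'etale cover, then they have one whose degrees are polynomially bounded in their Euler characteristics.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:cusped}]
For (1), Lemma \ref{lem:nonarith} lets us assume that $M_i=\Gamma_i\backslash\HH^n$, with both groups in the class defined by an isotropic space $V$. Lemma \ref{lem:reduce} gives elementary lattices $L_i$ and subgroups $\Gamma_i^0\subset\Gamma_i\cap\Gamma_{L_i}$ with $\vol(\Gamma_i^0)\ll\vol(\Gamma_i)^{1+\eps}$. By Proposition \ref{prop:upper} and Lemma \ref{lem:mono},
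\[ \cc(\Gamma_1,\Gamma_2)\leq\cc(\Gamma_1^0,\Gamma_2^0)\ll\big(\vol(\Gamma_1^0)\vol(\Gamma_2^0)\big)^{\kappa_n+\eps}. \]
Since $\eps$ is arbitrary, this proves (1).

For (2), take $L$ and $L'$ as in Proposition \ref{prop:lower}. Let $M_1$ and $M_2$ be the quotients of $\HH^n$ by the principal congruence subgroups of level $3$ in $\Or(L)$ and $\Or(L')$. These subgroups are torsion-free and have index at most $3^{N^2}$. The manifolds are cusped because $L$ is isotropic. Lemma \ref{lem:mono} gives $\cc(M_1,M_2)\geq\cc(\Gamma_L,\Gamma_{L'})$, and (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Take the pairs of Proposition \ref{prop:tower}, with $C'>1$, and put $\delta=\log2/\log C'$. Then $2^d\geq(\vol(M_1)\vol(M_2))^\delta$, which gives the stated inequality. Finally, $\cc(M_1,M_2)\geq2^dv_X^2$ tends to infinity with $d$. By Theorem \ref{thm:poly}, so does $\vol(M_1)\vol(M_2)$.
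\end{proof}

\begin{thebibliography}{99}

\bibitem{Bel} M. Belolipetsky, \emph{Counting maximal arithmetic subgroups}, with an appendix by J. Ellenberg and A. Venkatesh, Duke Math. J. 140 (2007), 1--33.

\bibitem{BGLS} M. Belolipetsky, T. Gelander, A. Lubotzky and A. Shalev, \emph{Counting arithmetic lattices and surfaces}, Ann. of Math. 172 (2010), 2197--2221.

\bibitem{BL} M. Belolipetsky and A. Lubotzky, \emph{Manifolds counting and class field towers}, Adv. Math. 229 (2012), 3123--3146.

\bibitem{Borel66} A. Borel, \emph{Density and maximality of arithmetic subgroups}, J. Reine Angew. Math. 224 (1966), 78--89.

\bibitem{Borel81} A. Borel, \emph{Commensurability classes and volumes of hyperbolic 3-manifolds}, Ann. Scuola Norm. Sup. Pisa 8 (1981), 1--33.

\bibitem{BP} A. Borel and G. Prasad, \emph{Finiteness theorems for discrete subgroups of bounded covolume in semi-simple groups}, Publ. Math. IH\'ES 69 (1989), 119--171.

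\bibitem{GHS} V. Gritsenko, K. Hulek and G. K. Sankaran, \emph{The Hirzebruch--Mumford volume for the orthogonal group and applications}, Doc. Math. 12 (2007), 215--241.

\bibitem{HMR} F. Hajir, C. Maire and R. Ramakrishna, \emph{Cutting towers of number fields}, Ann. Math. Qu\'ebec 45 (2021), 321--345.

\bibitem{J} A. Javanpeykar, \emph{An effective Arakelov-theoretic version of the hyperbolic isogeny theorem}, Math. Proc. Cambridge Philos. Soc. 160 (2016), 463--476.

\bibitem{KM} D. Kazhdan and G. Margulis, \emph{A proof of Selberg's hypothesis}, Mat. Sb. 75 (1968), 163--168.

\bibitem{Kitaoka} Y. Kitaoka, \emph{Arithmetic of quadratic forms}, Cambridge University Press, 1993.

\bibitem{Koch} H. Koch, \emph{Galois theory of $p$-extensions}, Springer, 2002.

\bibitem{Leighton} F. T. Leighton, \emph{Finite common coverings of graphs}, J. Combin. Theory Ser. B 33 (1982), 231--238.

\bibitem{LM} J.-S. Li and J. Millson, \emph{On the first Betti number of a hyperbolic manifold with an arithmetic fundamental group}, Duke Math. J. 71 (1993), 365--401.

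\bibitem{Margulis} G. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem{MW} D. Masser and G. W\"ustholz, \emph{Isogeny estimates for abelian varieties, and finiteness theorems}, Ann. of Math. 137 (1993), 459--472.

\bibitem{Mochizuki} S. Mochizuki, \emph{Correspondences on hyperbolic curves}, J. Pure Appl. Algebra 131 (1998), 227--244.

\bibitem{OMeara} O. T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

\bibitem{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem{Prasad} G. Prasad, \emph{Volumes of $S$-arithmetic quotients of semi-simple groups}, Publ. Math. IH\'ES 69 (1989), 91--117.

\bibitem{SGW} S. Shepherd, G. Gardam and D. J. Woodhouse, \emph{Two generalisations of Leighton's theorem}, arXiv:1908.00830.

\bibitem{Tits} J. Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. 33, Part 1 (1979), 29--69.

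\bibitem{Voight} J. Voight, \emph{Quaternion algebras}, Springer, 2021.

\end{thebibliography}

\end{document}
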